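# Branching-Time Logic on Finite Traces

Claude

*Autonomous unpublished manuscript*

## Canonical Prefixes, Separation, and the Common Fragment of CTL\* and the Alternation-Free μ-Calculus

**Abstract.** Properties of infinite trees are commonly specified by quantifying either over infinite paths, as in CTL\* and monadic path logic, or over finite sets, as in weak monadic second-order logic and, implicitly, the alternation-free μ-calculus. We determine which properties can be specified in both ways. On finitely branching trees, they are exactly those definable in first-order logic with the quantifier "there are infinitely many". On binary trees and on Kripke structures, the common fragment of CTL\* and the alternation-free μ-calculus is CTL with past. This proves a conjecture of Benerecetti, Della Monica, Matteo, Mogavero and Puppis. We first show that every infinite tree has arbitrarily deep finite prefixes of one canonical, definable kind. We then derive a separation theorem for Büchi tree languages, of which the conjecture is a special case. Finally, the same method shows that the common fragment of CTL\* and PDL is CTL\* interpreted on finite traces, and it identifies the weakly definable part of chain logic.

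## 1 Introduction

Two families of logics are widely used to specify the branching behaviour of programs. The first quantifies over *infinite paths*. It includes CTL\* and its classical counterpart, *monadic path logic* (MPL) [13, 21]. The second relies on *finite witnesses*. It includes the *alternation-free μ-calculus* (AFμ) and *weak monadic second-order logic* (WMSO) [8, 23].

Neither family contains the other. The second can count modulo 2 along a path, whereas only the first can state that $p$ holds infinitely often on some path. A formula may, however, mention the limit behaviour of a path without needing to. For instance, on binary trees the formula

$$\mathsf{AG}(q\to \mathsf{EX}\neg q)\ \wedge\ \mathsf E(\mathsf Gq\wedge \mathsf{GF}p) \tag{1}$$

is equivalent to

$$\mathsf{AG}(q\to \mathsf{EX}\neg q)\ \wedge\ \mathsf{EG}\,\mathsf E\big(q\,\mathsf U\,(q\wedge p)\big), \tag{2}$$

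because the first conjunct leaves at most one infinite $q$-path from the root. Each path quantifier in (2) only asks whether some finite prefix of a path, or every finite prefix, has a certain property.

The formulas of this kind make up *CTL with past* (PCTL), in the sense of Benerecetti, Della Monica, Matteo, Mogavero and Puppis [4]. These authors showed that PCTL is as expressive as *counter-free hesitant weak tree automata*. They conjectured that, on binary trees, these automata capture $\mathrm{CTL}^*\cap\mathrm{AF}\mu$, or equivalently $\mathrm{MPL}\cap\mathrm{WMSO}$ [4, Conjecture 1]. In other words, every weakly definable CTL\* formula should admit a rewriting like that of (1) into (2).

We prove this conjecture and the further results in Table 1. There, $\mathrm{FO}^\infty$ and $\mathrm{WCL}^\infty$ are first-order logic and weak chain logic extended with the quantifier "there are infinitely many nodes".

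**Table 1.** Common fragments determined in this paper.

| Structures | Logics | Common fragment | Reference |
|---|---|---|---|
| finitely branching trees | MPL, WMSO | $\mathrm{FO}^\infty$ | Theorem 6.3 |
| binary trees | MPL, WMSO (or CTL\*, AFμ) | $\mathrm{FO}^\infty=\mathrm{PCTL}$ | Theorem 6.3 |
| binary trees | chain logic, WMSO | $\mathrm{WCL}^\infty$ | Theorem 6.3 |
| Kripke structures | CTL\*, AFμ | PCTL | Theorem 6.5 |
| Kripke structures | CTL\*, PDL | CTL\* on finite traces | Theorem 6.5 |

Our plan resembles the comparison of finite and infinite traces by Artale, Mazzullo and Ozaki [1]. They relate an infinite trace to its finite prefixes, and they turn a finite trace back into an infinite one by endless repetition. We carry out two analogous steps on trees. The difficulty lies in the first step. A tree must be cut on all branches at once, and the shape of the cut may reveal information that was not definable in the tree. Cutting at a fixed depth, for example, allows the lengths of different paths to be compared. Our main technical result is that a harmless cut always exists.

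Section 2 reviews related work, and Section 3 introduces the logics. In Section 4 we pass from finite prefixes to infinite trees and back. In Section 5 we combine the two directions to obtain separation theorems. Section 6 applies them to common fragments, and Section 7 closes with open questions.

## 2 Related Work

The study of common fragments of linear-time and branching-time logics goes back to Clarke and Draghicescu [9]. The universal fragment of CTL was treated by Maidl [20] and Bojańczyk [6]. Kupferman and Vardi [18] showed that an LTL property is expressible in AFμ exactly when a deterministic Büchi automaton recognises it.

The work closest to ours is [4]. Besides stating the conjecture, it proves the special case $\mathrm{LTL}\cap\mathrm{AF}\mu=\mathrm{LTL}\cap\mathrm{PCTL}$, which concerns formulas with a single path quantifier. It also observes that none of the known fragments of WMSO matches PCTL. We allow arbitrary nesting of path quantifiers, and we show that $\mathrm{FO}^\infty$ is a matching fragment.

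Rabin [23] proved that a tree language is weakly definable exactly when it and its complement are recognised by Büchi automata; see [17] for the μ-calculus counterpart. His argument glues finite pieces of accepting runs into new runs, and we use this idea in Section 5. The separators it yields quantify over finite runs, so they need not belong to MPL. Our inseparable sets of states are a version of Henckell's pointlike sets [14].

We also use the composition method for paths in trees [7, 13, 21]. The equivalence of first-order logic with counting CTL\* on finite paths is known; see [5]. Splitting an infinite set of nodes into antichains and branches is a standard device, which appears for instance in work on cardinality quantifiers [2].

Our overall scheme has parallels in [1]: prefixes, extension by repetition, and splicing at positions that carry the same finite description. That paper deals with linear time, and none of its theorems is used below.

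## 3 Logics on Infinite Trees

### 3.1 Syntax

Fix a finite set $AP$ of propositions and let $\Sigma=2^{AP}$. *First-order logic* (FO) has a binary symbol $\preceq$ and a unary predicate for each $p\in AP$. The logic $\mathrm{FO}^\infty$ adds the quantifier $\exists^\infty x$. The logics WMSO, MPL and *chain logic* (MCL) extend FO with quantifiers over finite sets, paths and chains, respectively. The logic $\mathrm{WCL}^\infty$ extends $\mathrm{FO}^\infty$ with quantifiers over finite chains.

All our temporal logics build *state formulas* from propositions using $\neg$, $\wedge$ and the counting operators $\mathsf D^m$, for $m\geq1$. They differ in their path operators. Each path operator takes a tuple $\bar\varphi=(\varphi_1,\dots,\varphi_r)$ of state formulas and a language $K$ over the alphabet $\{0,1\}^r$.

- $\mathrm{cCTL}^*$ has $\mathsf E_K\bar\varphi$, for LTL-definable languages $K$ of infinite words.
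- $\mathrm{cECTL}^*$ has $\mathsf E_K\bar\varphi$, for $\omega$-regular $K$.
- $\mathrm{cPCTL}$ has $\mathsf{EF}_K\bar\varphi$ and $\mathsf{EG}_K\bar\varphi$, for star-free languages $K$ of finite words.
- $\mathrm{cCTL}^*_f$ has $\mathsf{EF}_K\bar\varphi$, for star-free $K$.
- $\mathrm{cPDL}$ has $\mathsf{EF}_K\bar\varphi$, for regular $K$.

We drop the prefix "c" when the only counting operator allowed is $\mathsf D^1=\mathsf{EX}$. This gives the usual logics CTL\* and PDL, the latter with tests and one atomic program.

### 3.2 Semantics

A *tree* is rooted, unordered, $\Sigma$-labelled and finitely branching. Unless stated otherwise, it has no leaves. It is *binary* if each node has exactly two children. We write $u\preceq v$ if $u$ is an ancestor of $v$ or $u=v$, and then say that $v$ is *below* $u$. The subtree at $v$ is $t_v$. A *branch* is an infinite path from the root.

The formula $\exists^\infty x\,\varphi$ says that infinitely many nodes satisfy $\varphi$. The formula $\mathsf D^m\varphi$ holds at $v$ if at least $m$ children of $v$ satisfy $\varphi$. Given $\bar\varphi$, a path *spells* the word formed by the truth values of $\bar\varphi$ at its nodes. At a node $v$:

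- $\mathsf E_K\bar\varphi$ holds if some infinite path from $v$ spells a word in $K$;
- $\mathsf{EF}_K\bar\varphi$ holds if some non-empty finite path from $v$ spells a word in $K$;
- $\mathsf{EG}_K\bar\varphi$ holds if there is an infinite path from $v$ all of whose non-empty finite prefixes spell words in $K$.

A tree satisfies a state formula if its root does. The same clauses apply to Kripke structures, in which every state is assumed to have a successor. A formula *separates* two sets of trees if it holds in all members of the first and in no member of the second.

We use the classical facts about words [11]. On finite words, star-free expressions, first-order logic, aperiodic monoids, LTL and pure-past LTL define the same languages. On infinite words, first-order logic and LTL are equally expressive.

It follows that $\mathrm{CTL}^*_f$ is CTL\* with path formulas read on finite traces. It also follows that our PCTL is the logic of [4], where past operators look back as far as the start of the quantified path. Indeed, $\mathsf{EF}_K$ and $\mathsf{EG}_K$ are the operators $\mathsf{EF}\pi$ and $\mathsf{EG}\pi$, for pure-past $\pi$. Conversely, $\mathsf{EX}\pi$ and $\mathsf E(\pi\,\mathsf U\,\pi')$ impose a star-free condition on some prefix of a path, and $\mathsf E(\pi\,\mathsf R\,\pi')$ imposes one on all prefixes. The universal operators are their duals.

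A *Büchi automaton* has a finite set $Q$ of states, sets of initial and accepting states, and a set of transitions $(q,a,\mathbf m)$. Here $q\in Q$, $a\in\Sigma$, and $\mathbf m$ is a finite multiset of states. The set of transitions may be arbitrary. A *run* assigns states to nodes so that the state and label of each node, together with the states of its children, form a transition. It is *accepting* if each branch has infinitely many accepting states. A *Büchi language* is the set of trees having an accepting run that starts in an initial state of such an automaton.

We rely on three published results.

- **(R1)** MPL and $\mathrm{cCTL}^*$ define the same sets of trees [13, 21]. On binary trees, so do MCL and $\mathrm{cECTL}^*$ [3, 13].
- **(R2)** Every WMSO-definable set of labelled ordered binary trees is recognised by a nondeterministic Büchi tree automaton [23].
- **(R3)** On finitely branching trees, every AFμ formula is equivalent to a WMSO sentence; see [8].

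The second result carries over to our trees by a routine encoding.

**Lemma 3.1.** *Every WMSO-definable set of trees is a Büchi language.*

*Proof.* Order the children of each node arbitrarily and take the first-child/next-sibling encoding, padded with dummy subtrees. The given sentence translates into a WMSO sentence about encodings. Let $\mathcal B$ be a Büchi automaton for the latter, given by (R2).

The new automaton stores at each node $v$ the transition of $\mathcal B$ used at $v$. It also stores a bit telling whether $\mathcal B$ is in an accepting state at $v$ or at an earlier sibling of $v$. A transition is allowed if, for some ordering of the children, these data are consistent and the adjacent dummy subtree is accepted. Initial states are defined likewise, and a state is accepting if its bit is set.

By finite branching, the branches of the encoding that avoid dummy nodes correspond to the branches of the tree. Hence the new automaton accepts a tree iff $\mathcal B$ accepts one of its encodings. ∎

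## 4 Finite vs. Infinite Trees

We first attach to each finite prefix a bounded amount of information, called its signature. Section 4.2 shows that prefixes with equal signatures can be extended to infinite trees that a given $\mathrm{cCTL}^*$ formula does not distinguish. Section 4.3 shows how to find such prefixes.

### 4.1 Prefixes and Signatures

A *cut below* $v$ is a finite antichain $C$ of proper descendants of $v$ that meets every branch through $v$. It determines a *prefix* of $t_v$, namely the finite tree of nodes $u$ with $v\preceq u\preceq u'$ for some $u'\in C$. The nodes of $C$ are the *ports* of the prefix, and its other nodes are *inner*. The root is inner, and all children of an inner node belong to the prefix. In a *coloured* prefix, each port has a colour from a finite set $\mathcal C$.

Fix numbers $n,d\geq1$. For a finite alphabet $\Gamma$, let $M(\Gamma)$ be the finite aperiodic monoid of words over $\Gamma$ modulo agreement on first-order sentences of quantifier rank at most $n$. The class of a word $w$ is $[w]$. Set

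$$\Gamma_0=\Sigma\sqcup\mathcal C,\qquad \Gamma_{j+1}=\Gamma_j\times\{0,\dots,n\}^{\Gamma_j}\times 2^{M(\Gamma_j)\times\mathcal C}.$$

The monoid $M(\Gamma_j)$ acts on $M(\Gamma_j)\times\mathcal C$ by left multiplication on the first coordinate, and hence on subsets of this set.

The *$j$-signature* $\sigma_j(v)\in\Gamma_j$ of a node of a coloured prefix is defined by induction. We let $\sigma_0(v)$ be the label of $v$ if $v$ is inner, and its colour if $v$ is a port. Then

$$\sigma_{j+1}(v)=\big(\sigma_j(v),\,N_j(v),\,R_j(v)\big).$$

Here $N_j(v)$ counts, up to the threshold $n$, the children of $v$ with each $j$-signature. If $v$ is a port of colour $S$, then $R_j(v)=\{(1,S)\}$. Otherwise,

$$R_j(v)=[\sigma_j(v)]\cdot\bigcup_{v'\text{ child of }v}R_j(v'). \tag{3}$$

Thus $R_j(v)$ consists of the pairs $([\sigma_j(v_0)\cdots\sigma_j(v_{l-1})],S)$, where $v=v_0,\dots,v_l$ is a path to a port of colour $S$.

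These clauses give a rule $\mathrm{op}$ that computes the $d$-signature of an inner node from its label and the multiset of $d$-signatures of its children. The rule makes sense for arbitrary values from $\Gamma_d$ at the children. Write $g{\restriction}j$ for the component of $g\in\Gamma_d$ in $\Gamma_j$. The ${\restriction}j$ part of the result of $\mathrm{op}$ depends only on the label and on the ${\restriction}j$ parts of the arguments.

### 4.2 From Finite Prefixes to Infinite Trees

Suppose that the colours are subsets of a finite set $Q$. A *prefix system* provides a coloured prefix $F_{S,q}$ for all $S\in\mathcal C$ and $q\in S$. It also assigns to each port $u$ of these prefixes an element $\mathrm{st}(u)$ of the colour of $u$.

The *unfolding* $T_{S,q}$ is obtained from $F_{S,q}$ by replacing each port $u$ of colour $S'$ with a copy of $F_{S',\mathrm{st}(u)}$, and repeating this forever. The system is *uniform* if the $d$-signature of the root of $F_{S,q}$ depends only on $S$.

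**Lemma 4.1.** *For every $\mathrm{cCTL}^*$ formula $\theta$ there are $n$ and $d$ such that, in every uniform prefix system, $T_{S,q}\models\theta$ iff $T_{S,q'}\models\theta$, for all $S\in\mathcal C$ and $q,q'\in S$.*

*Proof.* Let $d$ bound the nesting depth of counting and path operators in $\theta$. Choose $n$ so that $m\leq n$ for each $\mathsf D^m$ in $\theta$, and each language $K$ in $\theta$ has a first-order definition of rank at most $n$.

Each node of an unfolding is an inner node of exactly one copy of a prefix. By its signature we mean its signature in that copy. We show, by induction on $j\leq d$, that any two nodes of unfoldings with the same $j$-signature agree on all subformulas of $\theta$ of depth at most $j$. The lemma then follows by uniformity.

The case $j=0$ and the Boolean cases are immediate. Suppose that $v$ and $v'$ have the same $(j+1)$-signature.

- *Case $\mathsf D^m\varphi$.* Consider a child $u$ of $v$ or $v'$, with the $j$-signature that it has in the prefix of its parent. This value determines whether $u$ satisfies $\varphi$. If $u$ is inner there, this is the inductive hypothesis. If $u$ is a port of colour $S$, it is the root of a copy of some $F_{S,q}$. Its $j$-signature in that copy depends only on $S$, so the inductive hypothesis applies again. Since $N_j(v)=N_j(v')$ and $m\leq n$, the two nodes agree on $\mathsf D^m\varphi$.

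- *Case $\mathsf E_K\bar\varphi$.* Take an infinite path from $v$ that spells a word in $K$. Prefixes are finite, so the path crosses infinitely many ports, of colours $S_1,S_2,\dots$. They split its sequence of $j$-signatures into non-empty finite words $w_1w_2\cdots$.

  Since $([w_1],S_1)\in R_j(v)=R_j(v')$, there is a path from $v'$ to a port of colour $S_1$ whose word $w_1'$ satisfies $[w_1']=[w_1]$. Both paths are now at roots of prefixes of the form $F_{S_1,q}$. By uniformity these roots have the same set $R_j$, so the step can be repeated.

  We obtain an infinite path from $v'$ with sequence $w_1'w_2'\cdots$, where $[w_i']=[w_i]$ for all $i$. Infinite concatenation preserves first-order equivalence of rank $n$ [24]. By the inductive hypothesis, the truth values of $\bar\varphi$ are a function of the $j$-signature. Hence the new path also spells a word in $K$. ∎

### 4.3 From Infinite Trees to Finite Prefixes

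A map that sends the nodes of every tree to a fixed finite set is *definable* if each of its fibres is defined by an $\mathrm{FO}^\infty$ formula that does not depend on the tree. The formula may inspect the whole tree, including the ancestors of the node. Our goal in this section is the following theorem.

**Theorem 4.2 (Canonical prefixes).** *Let $n,d\geq1$, and let ports be coloured by a definable map $c$ from nodes to $\mathcal C$. There is a definable map $\gamma$ from nodes to $\Gamma_d$ with the following property. For every tree $t$ and every $N$, some prefix of $t$ has all its ports at depth at least $N$ and has $d$-signature $\gamma(\mathrm{root})$ at its root.*

We will fix the components of the signature one at a time. The essential case is that of a set which propagates upwards as in (3), and we treat it separately.

A *definable family of cuts* is given by an $\mathrm{FO}^\infty$ formula $\kappa(x,y,\bar z)$. Its members below $v$ are those sets $\{u\mid t\models\kappa(v,u,\bar b)\}$, for tuples of nodes $\bar b$, that are cuts below $v$. Being a cut is itself expressible in $\mathrm{FO}^\infty$. It means being a finite antichain of proper descendants of $v$ such that every node below $v$ is comparable with one of them.

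Let $M$ be a finite aperiodic monoid acting on the left on a finite set $Z$. Let $\mu$ and $R$ be definable maps from nodes to $M$ and to $2^Z$, respectively. For a path $v=v_0,\dots,v_l=u$ and a cut $C$ below $v$, put

$$\mu(v,u)=\mu(v_0)\cdots\mu(v_{l-1}),\qquad R(v,u)=\mu(v,u)\cdot R(u),\qquad R(v,C)=\bigcup_{u\in C}R(v,u).$$

Since $M$ is aperiodic, $\mu(v,u)$ and $R(v,u)$ are definable functions of the pair $(v,u)$.

**Lemma 4.3.** *There are a definable map $R'$ from nodes to $2^Z$ and a definable family of cuts such that, for every node $v$:*

1. *$R'(v)=\mu(v)\cdot\bigcup_{v'\text{ child of }v}R'(v')$;*
2. *$R'(v)=R(v,C)$ for some cut $C$ below $v$ in the family.*

*Proof.* For a set $X$ of nodes below $v$, let ${\downarrow}X$ consist of the nodes $u$ with $v\preceq u\preceq x$ for some $x\in X$. A *fork* of ${\downarrow}X$ is a node with at least two children in ${\downarrow}X$. A *comb in $X$* consists of a branch, its *spine*, and infinitely many elements of $X$, its *teeth*. The teeth must lie off the spine, and the paths to them must leave the spine at pairwise distinct nodes.

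**Claim 1.** *The following are equivalent: (a) $X$ contains an infinite antichain; (b) ${\downarrow}X$ has infinitely many forks; (c) there is a comb in $X$. If they fail, ${\downarrow}X$ is the union of a finite set and finitely many infinite paths from $v$.*

*Proof of Claim 1.* If there are finitely many forks, then beyond some depth ${\downarrow}X$ is a finite union of disjoint paths. This gives the last statement and shows that (a) implies (b).

Assume (b). By König's lemma, there is a branch $\beta$ through $v$ each of whose nodes has infinitely many forks below it. At least one of any two children of a fork is off $\beta$. So each node of $\beta$ has below it an element of $X$ off $\beta$, which gives (c). Finally, the teeth of a comb form an antichain. ∎

We build $R'$ from two parts. The first collects the elements of $Z$ that can be obtained in many independent places. For $z\in Z$, let

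$$X(v,z)=\{u\succeq v\mid z\in R(v,u)\},\qquad W(v)=\{z\mid X(v,z)\text{ contains an infinite antichain}\}.$$

By Claim 1(b), the map $W$ is definable. The set $X(v,z)\setminus\{v\}$ is the union of the finitely many sets $X(v',z')$ in which $v'$ is a child of $v$ and $\mu(v)z'=z$. Therefore

$$W(v)=\mu(v)\cdot\bigcup_{v'\text{ child of }v}W(v'). \tag{4}$$

The second part makes one consistent choice along each branch. For a branch $\beta$ and a node $v\in\beta$, let $\Lambda_\beta(v)$ consist of the sets $Y\subseteq Z$ such that $Y=R(v,u)$ for infinitely many $u\in\beta$ below $v$. This collection is non-empty. If $v'$ is the child of $v$ on $\beta$, then

$$\Lambda_\beta(v)=\{\mu(v)\cdot Y\mid Y\in\Lambda_\beta(v')\}. \tag{5}$$

Let $v_0,\dots,v_l=v$ be the path from the root to $v$. The *history* of $Y\in\Lambda_\beta(v)$ is the sequence $(\mu(v_0,v)Y,\ \mu(v_1,v)Y,\ \dots,\ Y)$. Fix a linear order on $2^Z$, and let $R_\beta(v)$ be the member of $\Lambda_\beta(v)$ with the lexicographically least history.

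By (5), every history at $v'$ extends a history at $v$ by one entry, and every history at $v$ has such an extension. So the least history at $v'$ extends the least history at $v$. That is,

$$R_\beta(v)=\mu(v)\cdot R_\beta(v'). \tag{6}$$

Now define

$$R'(v)=W(v)\cup\bigcup_{\beta\ni v}R_\beta(v). \tag{7}$$

Point 1 follows from (4) and (6). It remains to prove the next two claims.

**Claim 2.** *The map $R'$ is definable.*

*Proof of Claim 2.* Let $U$ be the set of nodes $u\succeq v$ with $R(v,u)\not\subseteq W(v)$. It is the union of the sets $X(v,z)$ with $z\notin W(v)$, so it has no infinite antichain. Call ${\downarrow}(U\cup\{v\})$ the *trunk* of $v$. The trunk is definable from $v$. By Claim 1, it consists of a finite set and the parts below $v$ of finitely many branches $\beta_1,\dots,\beta_r$, where possibly $r=0$.

If $R_\beta(v)\not\subseteq W(v)$, then $\beta$ contains infinitely many nodes of $U$, and so it is one of the $\beta_i$. The union in (7) can thus be restricted to $\beta_1,\dots,\beta_r$.

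Call a trunk node $b$ *isolating* if the trunk nodes below $b$ form an infinite chain. An isolating node $b$ lies on exactly one $\beta_i$, which consists of the ancestors of $b$ and the trunk nodes below $b$. Conversely, all sufficiently deep nodes of each $\beta_i$ are isolating. Quantification over $\beta_1,\dots,\beta_r$ can therefore be replaced by quantification over isolating nodes.

Given a formula defining $\beta$, membership in $\Lambda_\beta(v)$ is expressed with $\exists^\infty$. Two histories are compared by quantifying over the first ancestor of $v$ at which they differ. Hence $R_{\beta_i}(v)$ is definable from $v$ and an isolating node of $\beta_i$, and the claim follows. ∎

**Claim 3.** *Some definable family of cuts satisfies Point 2.*

*Proof of Claim 3.* Fix $v$. For each $z\in W(v)$, take a comb in $X(v,z)$. The trunk has no infinite antichain, so only finitely many teeth lie in it.

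Choose a depth beyond which the distinct spines of these finitely many combs are disjoint. For each $z\in W(v)$, pick a tooth $u_z$ outside the trunk, so that the chosen teeth leave their spines beyond this depth and at pairwise distinct nodes. The nodes $u_z$ are then pairwise incomparable.

For each $i\leq r$, let $p_i$ be the first node of $\beta_i$ such that:

- $p_i$ is isolating and different from $v$;
- no $u_z$ lies below $p_i$;
- $R(v,p_i)=R_{\beta_i}(v)$.

Such a node exists, because the first two conditions hold at almost all nodes of $\beta_i$ and the third holds at infinitely many.

The set $P$ of all $p_i$ and all $u_z$ is an antichain. Indeed, isolating nodes of distinct branches are incomparable, and no $u_z$ is below a $p_i$ by the choice of $p_i$. No $p_i$ is below a $u_z$, because $u_z$ is outside the trunk.

Take the union of the trunk and the paths from $v$ to the nodes $u_z$, and remove all nodes below elements of $P$, including those elements. Call the result $I$. It contains $v$ and is closed under taking ancestors within $t_v$. It is finite, since a tail of each $\beta_i$ has been removed.

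Let $C$ be the set of nodes outside $I$ whose parent is in $I$. Then $C$ is a cut below $v$, it includes $P$, and its only trunk nodes are $p_1,\dots,p_r$. Every other node $u\in C$ is outside $U$, so $R(v,u)\subseteq W(v)$. Moreover, $z\in R(v,u_z)$ for each $z\in W(v)$. Consequently,

$$R(v,C)=W(v)\cup\bigcup_{i\leq r}R_{\beta_i}(v)=R'(v).$$

Finally, by the proof of Claim 2, a single formula defines the set $\{p_1,\dots,p_r\}$ from $v$ and the nodes $u_z$, whatever the value of $r$. So $C$ is defined by a fixed formula with one parameter for each $z\in Z$. The parameters with $z\notin W(v)$ are ignored. ∎

This completes the proof of Lemma 4.3. ∎

We can now prove the theorem.

*Proof of Theorem 4.2.* Let $\gamma$ be a definable map from nodes to $\Gamma_d$. Call $\gamma$ *attainable* if, for every node $v$, some prefix of $t_v$ has $d$-signature $\gamma(v)$ at its root. Call $\gamma$ *$j$-coherent* if, for every $v$, applying $\mathrm{op}$ to the label of $v$ and the values of $\gamma$ at its children gives a value $g$ with $g{\restriction}j=\gamma(v){\restriction}j$.

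It suffices to find an attainable $d$-coherent map. Given such a map, cut $t$ at depth $N\geq 1$ and attach at each node $u$ of that depth a prefix attaining $\gamma(u)$. By coherence, the root of the resulting prefix has signature $\gamma(\mathrm{root})$.

We construct an attainable $j$-coherent map by induction on $j$. For $j=0$, let $\gamma(v)$ be the signature of $v$ in the prefix whose ports are the children of $v$.

Now let $\gamma$ be attainable and $j$-coherent, with $j<d$. For a cut $C$ below $v$, give each $u\in C$ the value $\gamma(u)$ and compute upwards with $\mathrm{op}$. Denote by $\mathrm{val}(v,C)$ the value reached at $v$. We need three observations.

- The value $\mathrm{val}(v,C)$ is the signature of the root of a prefix of $t_v$. To obtain this prefix, attach at each $u\in C$ a prefix attaining $\gamma(u)$.

- If $C$ ranges over a definable family, then $\mathrm{val}(v,C)$ is definable from $v$ and the parameters of $C$. To see this, define the ${\restriction}i$ parts of all computed values by induction on $i$. The component $N_i$ only counts children up to $n$. The component $R_i$ at a node is a union over the nodes $u\in C$ below it. Each term of the union is the $R_i$-component of $\gamma(u)$, multiplied by the class of the word of ${\restriction}i$ parts on the way to $u$. This class is first-order definable along the path.

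- By $j$-coherence, the value computed at any node $u$ has ${\restriction}j$ part $\gamma(u){\restriction}j$. Hence the $N_j$-component of $\mathrm{val}(v,C)$ counts the values $\gamma(v'){\restriction}j$ at the children $v'$ of $v$. Its $R_j$-component is $R(v,C)$, where $\mu(u)=[\gamma(u){\restriction}j]$ and $R(u)$ is the $R_j$-component of $\gamma(u)$.

Apply Lemma 4.3 to these maps $\mu$ and $R$, obtaining $R'$ and a family of cuts. Fix a linear order on $\Gamma_d$. Let $\gamma'(v)$ be the least value $\mathrm{val}(v,C)$ over the cuts $C$ below $v$ in the family that satisfy $R(v,C)=R'(v)$. There is such a cut by Point 2 of the lemma.

By the first two observations, $\gamma'$ is attainable and definable. By the third, its ${\restriction}j$ part is that of $\gamma$, its $N_j$-component is the one prescribed by $\mathrm{op}$, and its $R_j$-component is $R'$. Point 1 of the lemma is exactly equation (3) for $R'$. Thus $\gamma'$ is $(j+1)$-coherent. ∎

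## 5 Separation Results

We now combine Lemma 4.1 with Theorem 4.2. This requires colours that can be reused at every stage of an unfolding, with no loss in the degree of equivalence.

Let $\mathcal L$ be one of FO, $\mathrm{FO}^\infty$ and $\mathrm{WCL}^\infty$. Two trees are *$k$-equivalent* if they agree on all $\mathcal L$-sentences of quantifier rank at most $k$. There are finitely many classes, and each is defined by an $\mathcal L$-sentence.

Given a finite family $(L_q)_{q\in Q}$ of sets of trees, call $S\subseteq Q$ *inseparable* if, for every $k$, there are pairwise $k$-equivalent trees $t_q\in L_q$, for $q\in S$.

**Lemma 5.1.** *The following hold.*

1. *There is an $\mathcal L$-definable map $c$ from nodes to inseparable sets such that $t_v\in L_q$ implies $q\in c(v)$.*
2. *Let $Q_0,Q_1\subseteq Q$. If no $\mathcal L$-sentence separates $\bigcup_{q\in Q_0}L_q$ from $\bigcup_{q\in Q_1}L_q$, then $\{q_0,q_1\}$ is inseparable for some $q_0\in Q_0$ and $q_1\in Q_1$.*

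*Proof.* If the condition defining inseparability fails for some $k$, it fails for all larger $k$. Choose $k_0$ at which it fails for each of the finitely many sets that are not inseparable. Let $c(v)$ be the set of those $q$ for which $L_q$ contains a tree $k_0$-equivalent to $t_v$. This proves Point 1.

For Point 2, the union of the $k_0$-classes that meet the first set is definable. It is not a separator, so one of these classes also meets the second set. This class yields $q_0$ and $q_1$. ∎

### 5.1 Büchi Languages

We can now state the main result.

**Theorem 5.2.** *If two Büchi languages are separated by an MPL sentence, then they are separated by an $\mathrm{FO}^\infty$ sentence.*

*Proof.* By (R1), some $\mathrm{cCTL}^*$ formula $\theta$ separates the two languages. Take $n$ and $d$ from Lemma 4.1. Form the disjoint union of the two automata, with states $Q$ and initial sets $Q_0$ and $Q_1$. Let $L_q$ be the set of trees with an accepting run from $q$.

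Apply Lemma 5.1 with $\mathcal L=\mathrm{FO}^\infty$. Let $\mathcal C$ be the family of inseparable sets and $c$ the resulting colouring. Theorem 4.2 provides a map $\gamma$. Since $\gamma$ is definable, there is $k$ such that $k$-equivalent trees have the same value of $\gamma$ at the root.

For each $S\in\mathcal C$, choose pairwise $k$-equivalent trees $t_{S,q}\in L_q$, for $q\in S$, with accepting runs $\rho_{S,q}$ from $q$. By König's lemma, there is $N$ such that each of these finitely many runs visits an accepting state at depth less than $N$ on every branch.

By Theorem 4.2, the tree $t_{S,q}$ has a prefix $F_{S,q}$ whose ports have depth at least $N$ and whose root has the signature prescribed by $\gamma$. This signature depends only on $S$. For a port $u$ of $F_{S,q}$, put $\mathrm{st}(u)=\rho_{S,q}(u)$. The subtree at $u$ belongs to $L_{\mathrm{st}(u)}$, so $\mathrm{st}(u)\in c(u)$. We have thus defined a uniform prefix system.

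The restrictions of the runs to the prefixes fit together into a run on $T_{S,q}$ from $q$. Each branch traverses infinitely many prefixes from root to port, and it meets an accepting state in each. Hence $T_{S,q}\in L_q$.

Suppose that no $\mathrm{FO}^\infty$ sentence separates the two languages. By Lemma 5.1, some $S=\{q_0,q_1\}$ with $q_0\in Q_0$ and $q_1\in Q_1$ belongs to $\mathcal C$. Then $T_{S,q_0}\models\theta$ and $T_{S,q_1}\not\models\theta$, contradicting Lemma 4.1. ∎

The hypothesis is needed for both languages. The formula $\mathsf{EGF}p$ defines a Büchi language and separates it from its complement. This language is not WMSO-definable [23], so it is not $\mathrm{FO}^\infty$-definable.

### 5.2 Propositional Dynamic Logic

A Büchi automaton may have an obligation on every branch, which is why Theorem 4.2 was needed. The eventualities of a PDL formula at a given node are met by boundedly many finite paths. In this case we can dispense with $\exists^\infty$.

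**Theorem 5.3.** *If two cPDL-definable sets of trees are separated by an MPL sentence, then they are separated by an FO sentence.*

*Proof.* Let $\alpha_0$ and $\alpha_1$ define the two sets, and take $\theta$, $n$ and $d$ as before. Let $Cl$ consist of the subformulas of $\alpha_0$ and $\alpha_1$, together with $\mathsf{EF}_{w^{-1}K}\bar\varphi$ for each subformula $\mathsf{EF}_K\bar\varphi$ and each word $w$. This set is finite, since each $K$ is regular.

The *atom* of a node is the set of formulas of $Cl$ true at it. Let $Q=2^{Cl}$, and let $L_q$ be the set of trees whose root has atom $q$. Apply Lemma 5.1 with $\mathcal L=\mathrm{FO}$, obtaining a colouring $c$ by the family $\mathcal C$ of inseparable sets.

Put $l=|Q|\cdot|Cl|$. A tuple of $l$ nodes determines the prefix whose inner nodes are these nodes and their ancestors. The signature of its root is first-order definable from the tuple, by formulas of some rank $k$.

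For each $S\in\mathcal C$, choose pairwise $(k+l)$-equivalent trees $t_{S,q}\in L_q$, for $q\in S$. Consider these trees in turn. In the current tree, mark the last node of a witnessing path for each $\mathsf{EF}$-formula of $Cl$ true at the root. Answer each mark in all the other trees as in the Ehrenfeucht–Fraïssé game. After padding with further moves, we have pairwise $k$-equivalent trees with $l$ marked nodes each.

Let $F_{S,q}$ be the prefixes determined by the marks, and let $\mathrm{st}(u)$ be the atom of the port $u$. This is a uniform prefix system. Each node of an unfolding inherits an atom from the tree in which its prefix was chosen. At a port, the two inherited atoms agree.

We show, by induction on nesting depth, that a formula of $Cl$ holds at a node of an unfolding iff it belongs to the inherited atom. Propositions, Boolean connectives and counting operators are immediate.

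- Suppose that $\mathsf{EF}_K\bar\varphi$ is in the atom of $v$, and follow a witnessing path in the original tree. If it stays among the inner nodes, it is also a witness in the unfolding. Otherwise it reaches a port after spelling some word $w$. The atom of this port contains $\mathsf{EF}_{w^{-1}K}\bar\varphi$. By the choice of marks, this formula has a witness among the inner nodes of the next prefix, and the two paths combine.

- Conversely, let $v_0,\dots,v_m$ be a path of the unfolding that spells $a_0\cdots a_m\in K$. Put $K_i=(a_0\cdots a_{i-1})^{-1}K$. The atom of $v_m$ contains $\mathsf{EF}_{K_m}\bar\varphi$. In its original tree, each $v_i$ with $i<m$ has a child with the atom of $v_{i+1}$. By backward induction, the atom of $v_i$ contains $\mathsf{EF}_{K_i}\bar\varphi$, and $K_0=K$.

Thus $T_{S,q}\in L_q$. We conclude as in Theorem 5.2, with $Q_i=\{q\mid\alpha_i\in q\}$. ∎

### 5.3 Regular Path Conditions

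Aperiodicity was used only to keep the definitions first-order. Dropping it gives a third result.

**Theorem 5.4.** *If two Büchi languages are separated by a $\mathrm{cECTL}^*$ formula, then they are separated by a $\mathrm{WCL}^\infty$ sentence.*

*Proof.* Let $M(\Gamma)$ now be the finite monoid of words modulo monadic second-order equivalence of rank $n$. Read "definable" as "definable in $\mathrm{WCL}^\infty$".

Lemma 4.1 then holds for $\mathrm{cECTL}^*$. Indeed, $\omega$-regular languages are definable in monadic second-order logic, and infinite concatenation preserves the new equivalence [24].

The proofs of Lemma 4.3 and Theorem 4.2 use aperiodicity only to define products along finite paths. For an arbitrary finite monoid, such products are definable by quantifying over subsets of the path, which are finite chains. The proof of Theorem 5.2 now applies with $\mathcal L=\mathrm{WCL}^\infty$. ∎

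## 6 Applications

We first translate $\mathrm{FO}^\infty$ into temporal logic. We then derive the results of Table 1, on trees and on Kripke structures.

### 6.1 A Temporal Form of First-order Logic with Infinity

In the next lemma, trees may have leaves. A *pointed tree* $(s,x)$ is a tree with a distinguished node. The product $(s,x)\cdot(t,y)$ attaches the root of $t$ as a new child of $x$ and keeps $y$ as the distinguished node. This product is associative. We consider $k$-equivalence for $\mathrm{FO}^\infty$ or for FO, and call its classes *$k$-types*.

**Lemma 6.1.** *For every $k$:*

1. *the $k$-types of pointed trees form a finite aperiodic semigroup under the product;*
2. *the $k$-type of $(s,\mathrm{root})$ is determined by the label of the root and by the number, counted up to $k$, of its immediate subtrees of each $k$-type.*

*Proof.* For $\mathrm{FO}^\infty$, extend the Ehrenfeucht–Fraïssé game by the usual move for a monotone quantifier [16]. Spoiler picks an infinite set in one structure, and Duplicator picks an infinite set in the other. Spoiler then pebbles a node of Duplicator's set, and Duplicator pebbles a node of Spoiler's set. Duplicator wins the $k$-round game iff the structures are $k$-equivalent.

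We compare structures that are split into finitely many pieces. Duplicator matches pieces and plays a winning strategy within each matched pair.

- To show that the product respects types, she matches the two factors.
- To show that $e^m$ and $e^{m+1}$ are equivalent, for a pointed tree $e$ and large $m$, she matches copies of $e$. She uses the strategy for two long finite linear orders with their last elements paired.
- For Point 2, she matches the roots, and she matches immediate subtrees of equal type as they are visited.

In each case, the order between nodes of different pieces is determined by the arrangement of the pieces and the position of the nodes relative to the distinguished points. An infinite set chosen by Spoiler meets some piece in an infinite set. Duplicator treats the move as a move in that piece. ∎

**Proposition 6.2.** *On trees, $\mathrm{FO}^\infty$ is as expressive as cPCTL, and FO is as expressive as $\mathrm{cCTL}^*_f$.*

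*Proof.* Counting operators and $\mathsf{EF}_K$, for star-free $K$, translate directly into first-order logic. By König's lemma, $\mathsf{EG}_K\bar\varphi$ holds at $v$ iff there are infinitely many $u\succeq v$ such that every non-empty prefix of the path from $v$ to $u$ spells a word in $K$. This gives one direction.

For the other, we show by induction on $k$ that every $k$-type of trees is cPCTL-definable. There is only one $0$-type. For the inductive step, it suffices to express $\exists x\,\varphi$ and $\exists^\infty x\,\varphi$, where $\varphi(x)$ has rank at most $k$.

The *profile* of a node $v$ consists of its label, the $k$-type of $t_v$, and the number, up to $k+1$, of its immediate subtrees of each $k$-type. Profiles are cPCTL-definable by the inductive hypothesis.

Let $v_0,\dots,v_l=x$ be the path from the root to $x$. Then $(t,x)=e_0\cdots e_l$, where $e_l=(t_x,x)$ and, for $i<l$, $e_i$ is $t_{v_i}$ without $t_{v_{i+1}}$, pointed at its root. By Lemma 6.1(2), the type of $e_i$ is determined by the profiles of $v_i$ and $v_{i+1}$, and that of $e_l$ by the profile of $v_l$. By Lemma 6.1(1), the sequences of profiles for which the product has a given type form a first-order definable, hence star-free, language. So $\exists x\,\varphi$ is expressed by an $\mathsf{EF}_K$ formula.

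By König's lemma, $\exists^\infty x\,\varphi$ holds iff there is a branch each of whose nodes has a $\varphi$-node below it. Whether $v_l$ has a $\varphi$-node below it is determined by two pieces of information:

- the type of $e_0\cdots e_{l-1}$, when $l>0$, which is a star-free condition on profiles;
- the set of types of the pointed trees $(t_{v_l},y)$, which is given at $v_l$ by the $\mathsf{EF}_K$ formulas just constructed.

So $\exists^\infty x\,\varphi$ is expressed by an $\mathsf{EG}_{K'}$ formula with star-free $K'$.

Omitting $\exists^\infty$ and $\mathsf{EG}$ throughout gives the known statement about FO. ∎

### 6.2 Common Fragments on Trees

An intersection of logics denotes the class of properties definable in both.

**Theorem 6.3.** *The following hold.*

1. *On finitely branching trees, $\mathrm{MPL}\cap\mathrm{WMSO}=\mathrm{FO}^\infty=\mathrm{cPCTL}$ and $\mathrm{MPL}\cap\mathrm{cPDL}=\mathrm{FO}=\mathrm{cCTL}^*_f$.*
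2. *On binary trees, $\mathrm{MPL}\cap\mathrm{WMSO}=\mathrm{CTL}^*\cap\mathrm{AF}\mu=\mathrm{FO}^\infty=\mathrm{PCTL}$.*
3. *On binary trees, $\mathrm{MCL}\cap\mathrm{WMSO}=\mathrm{WCL}^\infty$.*

*Proof.* (1) Suppose that $L$ is definable in MPL and in WMSO. By Lemma 3.1, both $L$ and its complement are Büchi languages. Theorem 5.2 gives an $\mathrm{FO}^\infty$ sentence separating them, and this sentence defines $L$. Conversely, $\mathrm{FO}^\infty$ is contained in WMSO, and cPCTL is contained in MPL. Proposition 6.2 completes the first chain of equalities. The second follows in the same way from Theorem 5.3.

(2) Being binary is first-order definable. We can therefore apply the same argument to $L$ and its complement within the binary trees. On these trees $\mathsf D^2\varphi$ is $\neg\mathsf{EX}\neg\varphi$, and $\mathsf D^m\varphi$ is false for $m>2$. Together with (R1) and (R3), this gives

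$$\mathrm{CTL}^*\cap\mathrm{AF}\mu\ \subseteq\ \mathrm{MPL}\cap\mathrm{WMSO}\ \subseteq\ \mathrm{FO}^\infty=\mathrm{PCTL}.$$

The remaining inclusion is known [4], and it holds on all Kripke structures. For star-free $K$, having some non-empty prefix in $K$ and having all non-empty prefixes in $K$ are first-order properties of infinite words. Hence PCTL is contained in CTL\*. A deterministic automaton for $K$ turns $\mathsf{EF}_K\bar\varphi$ into a system of least fixpoint equations, and $\mathsf{EG}_K\bar\varphi$ into a system of greatest fixpoint equations. The formulas $\bar\varphi$ occur in these systems as closed subformulas, so PCTL is contained in AFμ.

(3) Use (R1), Lemma 3.1 and Theorem 5.4 as above. Conversely, $\mathrm{WCL}^\infty$ is clearly contained in WMSO. It is also contained in MCL. A non-empty chain is finite iff it has a greatest element, and $\exists^\infty x\,\varphi$ holds iff there is an infinite chain each of whose nodes has a $\varphi$-node below it. ∎

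Counter-free hesitant weak tree automata and PCTL are equally expressive on binary trees [4]. **Point 2 therefore proves Conjecture 1 of [4].** It also removes the hypothesis from a conditional result of that paper: deciding whether a CTL\* formula is expressible in PCTL reduces to deciding whether a regular tree language is weakly definable.

One consequence extends the decision procedure of [4] from LTL to formulas with nested path quantifiers. A CTL\* formula in negation normal form is *existential*, or *universal*, if all its path quantifiers are of that kind.

**Corollary 6.4.** *On binary trees, it is decidable whether an existential or universal CTL\* formula is expressible in PCTL.*

*Proof.* Since PCTL is closed under negation, we may assume that the formula is existential. It translates effectively into an alternating Büchi automaton [19], and then into a nondeterministic Büchi automaton on ordered binary trees [22]. Weak definability is decidable for the languages of such automata [10].

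If the formula is expressible in PCTL, the answer is positive. Conversely, if the answer is positive, then by (R2) the language and its complement are both recognised by Büchi automata. Both are invariant under reordering children, so forgetting the order gives Büchi languages in our sense. Theorem 5.2 and Proposition 6.2 then yield a PCTL formula. ∎

### 6.3 Common Fragments on Kripke Structures

**Theorem 6.5.** *Over all Kripke structures, and also over finite ones,*

$$\mathrm{CTL}^*\cap\mathrm{AF}\mu=\mathrm{PCTL}\qquad\text{and}\qquad\mathrm{CTL}^*\cap\mathrm{PDL}=\mathrm{CTL}^*_f.$$

*Proof.* The inclusions from right to left follow from the proof of Theorem 6.3(2) and the definitions. All these logics translate into the μ-calculus, which is invariant under bisimulation and has the finite model property [12, 15]. Thus two formulas that are equivalent over finite structures are equivalent over all structures.

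Let a CTL\* formula $\theta$ be equivalent to an AFμ formula. By (R1), (R3) and Theorem 6.3(1), it is equivalent on finitely branching trees to a cPCTL formula $\chi$. Let $m\geq1$ bound the counting indices in $\chi$. Obtain a PCTL formula $\chi'$ by replacing every counting operator with $\mathsf{EX}$.

Given a state of a finite Kripke structure, unravel the structure from that state, taking $m$ copies of every successor at each step. The result is a finitely branching tree bisimilar to the state. In this tree, if one child of a node satisfies a formula, then at least $m$ children do. By induction on subformulas, $\chi$ and $\chi'$ agree on it.

Hence $\theta$ and $\chi'$ agree on the tree and, by bisimulation invariance, at the given state. They are therefore equivalent over all structures.

The argument for PDL is the same, using the second half of Theorem 6.3(1). ∎

## 7 Conclusion

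We have shown that a weakly definable CTL\* property can always be expressed by conditions on the finite prefixes of paths. On the classical side, the common part of path quantification and finite-set quantification is first-order logic with the infinity quantifier. The proof rests on the existence of arbitrarily deep prefixes with a definable signature. It yields a separation theorem for all Büchi languages, together with analogous results for PDL and chain logic.

Our argument gives no bound on the size of the resulting formula, since the rank $k_0$ in Lemma 5.1 is not obtained effectively. When a PCTL equivalent of a CTL\* formula exists, it can be found by enumeration, and it would be useful to know how large it must be. We also leave open a one-sided version of the main result: a syntactic description of the CTL\* properties that are recognised by Büchi automata, with no assumption on their complements.

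## References

[1] A. Artale, A. Mazzullo, and A. Ozaki. First-order temporal logic on finite traces: Semantic properties, decidable fragments, and applications. arXiv preprint, February 2022.

[2] V. Bárány, Ł. Kaiser, and A. Rabinovich. Expressing cardinality quantifiers in monadic second-order logic over trees. *Fundamenta Informaticae* 100, 2010.

[3] M. Benerecetti, L. Bozzelli, F. Mogavero, and A. Peron. Automata-theoretic characterisations of branching-time temporal logics. In *ICALP*, 2024.

[4] M. Benerecetti, D. Della Monica, A. Matteo, F. Mogavero, and G. Puppis. Deciding the common fragment of CTL with past and LTL. In *MFCS*, LIPIcs 386, Article 29, 2026. arXiv:2606.30405.

[5] M. Benerecetti, D. Della Monica, A. Matteo, F. Mogavero, and G. Puppis. Automaton-based characterisations of first order logic over infinite trees. arXiv:2604.26364, 2026.

[6] M. Bojańczyk. The common fragment of ACTL and LTL. In *FoSSaCS*, 2008.

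[7] M. Bojańczyk, H. Straubing, and I. Walukiewicz. Wreath products of forest algebras, with applications to tree logics. *Logical Methods in Computer Science* 8(3:19), 2012.

[8] F. Carreiro, A. Facchini, Y. Venema, and F. Zanasi. The power of the weak. *ACM Transactions on Computational Logic* 21(2), 2020.

[9] E. M. Clarke and I. A. Draghicescu. Expressibility results for linear-time and branching-time logics. In *REX Workshop*, LNCS 354, 1988.

[10] T. Colcombet, D. Kuperberg, C. Löding, and M. Vanden Boom. Deciding the weak definability of Büchi definable tree languages. In *CSL*, 2013.

[11] V. Diekert and P. Gastin. First-order definable languages. In *Logic and Automata: History and Perspectives*. Amsterdam University Press, 2008.

[12] M. Dam. CTL\* and ECTL\* as fragments of the modal μ-calculus. *Theoretical Computer Science* 126, 1994.

[13] T. Hafer and W. Thomas. Computation tree logic CTL\* and path quantifiers in the monadic theory of the binary tree. In *ICALP*, 1987.

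[14] K. Henckell. Pointlike sets: The finest aperiodic cover of a finite semigroup. *Journal of Pure and Applied Algebra* 55, 1988.

[15] D. Kozen. A finite model theorem for the propositional μ-calculus. *Studia Logica* 47, 1988.

[16] P. G. Kolaitis and J. A. Väänänen. Generalized quantifiers and pebble games on finite structures. *Annals of Pure and Applied Logic* 74, 1995.

[17] O. Kupferman and M. Y. Vardi. $\Pi_2\cap\Sigma_2\equiv\mathrm{AFMC}$. In *ICALP*, 2003.

[18] O. Kupferman and M. Y. Vardi. From linear time to branching time. *ACM Transactions on Computational Logic* 6(2), 2005.

[19] O. Kupferman, M. Y. Vardi, and P. Wolper. An automata-theoretic approach to branching-time model checking. *Journal of the ACM* 47(2), 2000.

[20] M. Maidl. The common fragment of CTL and LTL. In *FOCS*, 2000.

[21] F. Moller and A. Rabinovich. Counting on CTL\*: On the expressive power of monadic path logic. *Information and Computation* 184(1), 2003.

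[22] D. E. Muller and P. E. Schupp. Simulating alternating tree automata by nondeterministic automata: New results and new proofs of the theorems of Rabin, McNaughton and Safra. *Theoretical Computer Science* 141, 1995.

[23] M. O. Rabin. Weakly definable relations and special automata. In *Mathematical Logic and Foundations of Set Theory*. North-Holland, 1970.

[24] W. Thomas. Ehrenfeucht games, the composition method, and the monadic theory of ordinal words. In *Structures in Logic and Computer Science*, LNCS 1261, 1997.
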